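\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\DD}{\mathcal D}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Fewnomials, singular moduli and the class number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilu, Luca and Pizarro-Madariaga proved, under the GRH, that a non-zero rational polynomial vanishing at a singular modulus of degree $h\ge3$ has at least $4$ terms. We show that the number of terms needed is close to the trivial upper bound $h+1$. On an explicit set of discriminants of density above $0.89$ it is at least $h+1-3\log h$, and it equals $h+1$ if moreover $h$ avoids certain residue classes. For all discriminants it is $\gg h/(\log h)^8$; here we use the recently obtained zero-free half-plane for Dirichlet $L$-functions. We also show, with no hypothesis, that it is at least $5$ whenever $h\ge4$.
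\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $\OO_\Delta$ be the imaginary quadratic order of discriminant $\Delta$. The $j$-invariants of the complex elliptic curves with endomorphism ring $\OO_\Delta$ are the \textit{singular moduli} of discriminant $\Delta$. They are algebraic integers, they form one Galois orbit over $\Q$, and their number is the class number $h=h(\Delta)$; see \cite{Cox}. We always exclude $\Delta=-3$, which gives the singular modulus $0$.

By a \textit{$k$-nomial} we mean a non-zero polynomial with at most $k$ non-zero terms. Let $w(\Delta)$ be the least $k$ such that some $k$-nomial in $\Q[t]$, of any degree, vanishes at the singular moduli of discriminant $\Delta$. Their minimal polynomial shows that $w(\Delta)\le h+1$.

\begin{problem}\label{prob}
Is $w(\Delta)=h(\Delta)+1$? Equivalently, do any $h$ distinct powers of a singular modulus $x$ of degree $h$ form a basis of $\Q(x)$?
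\end{problem}

Riffaut \cite[Lemma~2.6]{Ri} showed that $\Q(x^n)=\Q(x)$ for $n\ge1$, so that $w(\Delta)\ge3$ when $h\ge2$. He conjectured that $w(\Delta)\ge4$ when $h\ge3$. The main theorem of Bilu, Luca and Pizarro-Madariaga \cite{BLP} derives this conjecture from the GRH. Without the GRH they prove it for $|\Delta|\le10^{11}$, which covers $h=3$, and for all $|\Delta|\ge10^{160}$ with one possible exception. For linear relations between powers of \textit{different} singular moduli see \cite{Fo,LR,Ri}.

Our first result nearly settles Problem~\ref{prob} for most discriminants. Call $\Delta$ \textit{concentrated}, of \textit{type} $(p,r)$, if it satisfies one of the following conditions.
\[
\begin{array}{c|c@{\qquad\quad}c|c}
\text{condition}&(p,r)&\text{condition}&(p,r)\\ \hline
\Delta\equiv8,12\bmod16&(2,3)&(\Delta/3)=-1&(3,3)\\
(\Delta/7)=-1&(7,2)&7\,\|\,\Delta&(7,1)\\
(\Delta/13)=-1&(13,1)&13\,\|\,\Delta&(13,1/2)
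\end{array}
\]
Among all negative discriminants, the concentrated ones have density
\[
1-\frac34\cdot\frac23\cdot\frac{22}{49}\cdot\frac{79}{169}=0.895\ldots
\]
Call a positive integer $k$ \textit{$(p,r)$-regular} if
\begin{equation}\label{ereg}
\nu_p(m)<r+\Bigl(r-\frac1{p-1}\Bigr)|m-k|\qquad\text{for every integer }m\ge1.
\end{equation}
For each of the six types, the regular numbers have lower density above $0.74$. For the type $(7,2)$ they include all $k\le48$, and their lower density exceeds $0.97$.

\begin{theorem}\label{thconc}
Let $\Delta$ be concentrated of type $(p,r)$. Then
\[
h+1-3\log h\le w(\Delta)\le h+1,
\]
and $w(\Delta)=h+1$ if $h$ is $(p,r)$-regular.

More generally, let a $k$-nomial with complex coefficients vanish at $s\ge1$ singular moduli of discriminant $\Delta$. Then $k\ge s+1-3\log s$. If $k$ or $s$ is $(p,r)$-regular, then $k\ge s+1$.
\end{theorem}

In particular, Problem~\ref{prob} has a positive answer for infinitely many discriminants (Remark~\ref{rinf}). For an arbitrary discriminant we lose a power of the logarithm.

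\begin{theorem}\label{thall}
There is an effective absolute constant $c>0$ such that
\[
w(\Delta)\ge c\,\frac{h}{(\log h)^8}
\]
for every $\Delta$ with $h\ge2$. A singular modulus which is a root of a rational $k$-nomial, $k\ge2$, has discriminant $|\Delta|\ll k^2(\log k)^{20}$, and the exponent $2$ is best possible.
\end{theorem}

The proof uses the zero-free half-plane $\mathrm{Re}\,s>7/8$ from the recent preprint \cite{QRH}. With classical input only, it gives $w(\Delta)\gg h^{0.69}$ (Remark~\ref{rclass}).

For polynomials with at most four terms we have a complete result.

\begin{theorem}\label{thfour}
A singular modulus of degree at least $4$ is not a root of a $4$-nomial with rational coefficients.
\end{theorem}

Together with the cases $h\le3$ quoted above, this gives $w(\Delta)\ge\min\{h+1,5\}$ for every $\Delta$. In particular, the main theorem of \cite{BLP} holds without the GRH.

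Finally, for fundamental discriminants the coefficient field may be arbitrary.

\begin{theorem}\label{thunif}
For every $k$ there is a constant $C(k)$ with the following property. Let $F$ be any subfield of $\C$, and let $x$ be a singular modulus of fundamental discriminant which is a root of a $k$-nomial in $F[t]$. Then $[F(x):F]\le C(k)$.
\end{theorem}

Here we combine Theorem~\ref{thconc} with a theorem of Khayutin \cite{Kh} and the recent exclusion of Landau--Siegel zeros \cite{Sie,Gra}. Theorems~\ref{thconc} and~\ref{thfour} use no $L$-functions. Problem~\ref{prob} itself remains open in general; Remark~\ref{rlimit} explains where our method stops.

The proofs rest on the fact that singular moduli crowd into few $p$-adic discs when $p$ does not split, while a $k$-nomial has few roots in one disc. Both phenomena are known. Congruences such as $x\equiv1728\bmod 3^6$ occur in Gross and Zagier \cite{GZ}. Roots of fewnomials near $1$ were bounded by Lenstra \cite{Le}. Bounds with a logarithmic excess for zeros of $p$-adic exponential polynomials go back to van der Poorten and Rumely \cite{PR}, and Avenda\~no and Krick \cite{AK} used generalized Vandermonde determinants when $p$ is large compared with $k$. We need an exact statement for fixed $p$ and large $k$, and prove it directly.

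\paragraph{Plan of the article.}
Section~\ref{sgen} collects facts on singular moduli. Section~\ref{sroots} gives two criteria, one complex and one $p$-adic, for the non-vanishing of generalized Vandermonde determinants. The four theorems are proved, in order, in Sections~\ref{sconc}--\ref{sunif}.

\subsection{Conventions}
We write $(\Delta/p)$ for the Kronecker symbol, $\nu_p$ for the $p$-adic order of an integer, and $\omega(n)$ for the number of distinct primes dividing $n$. We put $\Delta=Df^2$ with $D$ fundamental. When a prime $p$ is under discussion, we fix an embedding $\overline\Q\subset\C_p$ and let $v$ be the valuation of $\C_p$ with $v(p)=1$. Implied constants are absolute.

\section{Preliminaries on singular moduli}\label{sgen}

\subsection{Absolute values}

Call a positive integer $a$ \textit{represented} if there is a primitive form $(a,b,c)$ of discriminant $\Delta$. Then $j\bigl((b+\sqrt\Delta)/2a\bigr)$ is a singular modulus of discriminant $\Delta$. Unlike the suitable integers of \cite{BLP}, represented integers need not come from reduced forms. Each singular modulus comes from exactly one reduced form, and for this form $-a<b\le a\le|\Delta/3|^{1/2}$.

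\begin{lemma}\label{lrep}
The following are represented: the powers of a prime $\ell$ with $(\Delta/\ell)=1$; an odd prime $\ell$ with $\ell\,\|\,\Delta$; the square of an odd prime $\ell$ with $\ell^2\mid\Delta$; a product of two coprime represented integers.
\end{lemma}

\begin{proof}
Only the third case is not standard. Choose $b\equiv\Delta\bmod2$ with $b^2\not\equiv\Delta/\ell^2\bmod\ell$, and take the form $\bigl(\ell^2,\ell b,(b^2-\Delta/\ell^2)/4\bigr)$.
\end{proof}

Let $y=\mathrm{Im}\,\tau$. The Fourier coefficients of $j$ are positive. Hence $|j(\tau)|\le j(iy)=j(i/y)$, and for $y\ge1$ we have $|j(\tau)-e^{-2\pi i\tau}|\le j(i)-e^{2\pi}<1193$. Therefore
\begin{equation}\label{ej}
\begin{aligned}
|j(\tau)|&\le e^{2\pi\max\{y,1/y\}}+1193&&(y>0),\\
|j(\tau)|&\ge e^{2\pi y}-1193&&(y\ge1).
\end{aligned}
\end{equation}

\subsection{Reduction at a non-split prime}\label{ssred}

Let $p\nmid f$ be a prime which does not split in $\Q(\sqrt\Delta)$. Then $\oo=\OO_\Delta\otimes\Z_p$ is a discrete valuation ring. Its uniformizer $\varpi$ has $v(\varpi)=1$ if $p$ is inert and $v(\varpi)=1/2$ if $p$ is ramified. Let $W\subset\C_p$ be the completed maximal unramified extension of $\oo$. We use three classical facts.

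\begin{enumerate}
\item[(A)] Every singular modulus of discriminant $\Delta$ is the invariant of an elliptic curve $E$ over $W$ with an action of $\OO_\Delta$, and the reduction $\bar E$ is a supersingular elliptic curve (Deuring; Serre and Tate \cite{ST}). We normalize the action so that it induces the inclusion $\OO_\Delta\subset W$ on the tangent space.

\item[(B)] The formal group of each such $E$ is $\oo$-linearly isomorphic over $W$ to one and the same Lubin--Tate group $G$. The ring $R=\End(G\bmod\varpi)\cong\End(\bar E)\otimes\Z_p$ is the maximal order of the quaternion division algebra over $\Q_p$, and by Gross \cite[Proposition~3.3]{Gr}
\[
\End(G\bmod\varpi^n)=R_n:=\oo+\varpi^{n-1}R\qquad(n\ge1).
\]
Thus, for two such curves, an isomorphism $\bar E\to\bar E'$ defines an element of $R^\times$. By the Serre--Tate lifting theorem, it lifts to $W/\varpi^n$ if and only if this element lies in $R_n$, and the lift is unique. In particular, \textit{an isomorphism commuting with $\OO_\Delta$ lifts to $W$}, because $\oo$ is its own centralizer in $R$.

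\item[(C)] For elliptic curves $E,E'$ over $W$ with distinct invariants we have
\[
v\bigl(j(E)-j(E')\bigr)=\frac{v(\varpi)}2\sum_{n\ge1}\#\mathrm{Isom}_{W/\varpi^n}(E,E');
\]
see \cite[Proposition~2.3]{GZ}, and also \cite[Section~4]{Con}.
\end{enumerate}

For $p\ge7$ there are at most $(p+5)/12$ non-zero supersingular invariants in characteristic $p$. The complete lists of supersingular invariants are $\{0\}$ for $p=2,3$, $\{1728\}$ for $p=7$, $\{5\}$ for $p=13$, and $\{0,8\}$ for $p=17$.

\section{Roots of fewnomials}\label{sroots}

For non-zero $x=(x_1,\dots,x_k)$ and distinct integers $n=(n_1,\dots,n_k)$ put
\[
\DD(x;n)=\det\bigl(x_j^{n_i}\bigr)_{1\le i,j\le k},\qquad V(x)=\prod_{i<j}(x_i-x_j).
\]
If $x_1,\dots,x_k$ are roots of one $k$-nomial, then $\DD(x;n)=0$ for some $n$. For algebraic $x_j$ this equation is Galois invariant, and it may be tested in $\C$ or in any $\C_p$.

\subsection{The complex case}

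The following is the usual dominant term argument.

\begin{proposition}\label{parch}
Let $x_1,\dots,x_k\in\C^\times$ and $q_i=|x_{i+1}/x_i|$. If
\[
\sum_{i=1}^{k-1}(k-i)\,(k-i)!\,q_i<1,
\]
then $\DD(x;n)\ne0$ for all distinct integers $n_1,\dots,n_k$.
\end{proposition}

\begin{proof}
Let $n_1>\dots>n_k$. The term of the determinant given by a permutation $\sigma$, divided by the diagonal term, has absolute value $\prod q_i^{e_i}$, where $e_i=\sum_{l\le i}(n_l-n_{\sigma(l)})\ge0$. If $i$ is the first index moved by $\sigma$, then $e_i\ge1$, and this value is at most $q_i$. There are $(k-i)(k-i)!$ such permutations.
\end{proof}

\subsection{The $p$-adic case}

Let $r>1/(p-1)$ and $\rho=r-1/(p-1)$. A subset of $\C_p^\times$ is an \textit{$r$-cluster} if $v(x/x'-1)\ge r$ for any two of its elements.

\begin{proposition}\label{pdet}
Let $k$ be $(p,r)$-regular, let $x_1,\dots,x_k$ be distinct elements of an $r$-cluster, and let $n_1,\dots,n_k$ be distinct integers. Then $\DD(x;n)\ne0$. If the $x_j$ are units, then
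\begin{equation}\label{eval}
v(\DD(x;n))=v(V(n))+v(V(x))-v\bigl(1!\,2!\cdots(k-1)!\bigr).
\end{equation}
\end{proposition}

\begin{proof}
After dividing all $x_j$ by $x_1$ we have $v(x_j-1)\ge r$, and it suffices to prove \eqref{eval} in this case. The numbers $z_j=\log x_j$ satisfy $v(z_j)\ge r$ and $v(z_i-z_j)=v(x_i-x_j)$, and $x_j^{n_i}=\sum_{l\ge0}n_i^lz_j^l/l!$. The Cauchy--Binet formula gives the convergent expansion
\[
\DD(x;n)=\sum_{l_1>\dots>l_k\ge0}\frac{\det(n_i^{l_s})\det(z_j^{l_s})}{l_1!\cdots l_k!}.
\]
Write $l_s=\mu_s+k-s$, where $\mu$ is a partition with at most $k$ parts. Then $\det(z_j^{l_s})=V(z)S_\mu(z)$, where the Schur polynomial $S_\mu$ has integer coefficients and is homogeneous of degree $|\mu|$. We arrive at the well-known character expansion (compare \cite{IZ})
\begin{equation}\label{eschur}
\DD(x;n)=\frac{V(n)V(z)}{1!\,2!\cdots(k-1)!}\sum_\mu\frac{S_\mu(n)S_\mu(z)}{P_\mu},
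\qquad P_\mu=\prod_{s=1}^k\prod_{t=1}^{\mu_s}(k+t-s).
\end{equation}
The empty partition contributes $1$ to the sum, and $v(S_\mu(n)S_\mu(z))\ge r|\mu|$. So it is enough to show that $v(P_\mu)<r|\mu|$ for non-empty $\mu$: the sum in \eqref{eschur} is then a unit.

Cut the Young diagram of $\mu$ into hooks with corners on the main diagonal. On each hook, the numbers $k+t-s$ run once through an interval $I$ of positive integers containing $k$. Let $m_0\in I$ have maximal valuation. Every other $m\in I$ satisfies $v(m)\le v(m-m_0)$. Since $v(u!)\le u/(p-1)$ for all $u\ge0$, it follows that
\[
\sum_{m\in I}v(m)\le v(m_0)+\frac{|I|-1}{p-1}<r+\rho(|I|-1)+\frac{|I|-1}{p-1}=r|I|.
\]
The strict inequality comes from \eqref{ereg} and $|m_0-k|\le|I|-1$. Summing over the hooks gives $v(P_\mu)<r|\mu|$.
\end{proof}

Next we show that irregular numbers come only in short runs. Put
\[
e(c)=\lceil r+\rho|c|\rceil,\qquad\delta=\sum_{c\in\Z}p^{-e(c)}.
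\]
A direct calculation gives these upper bounds.
\[
\begin{array}{c|cccccc}
(p,r)&(2,3)&(3,3)&(7,2)&(7,1)&(13,1)&(13,1/2)\\ \hline
\delta<&0.21&0.05&0.03&0.2&0.1&0.26
\end{array}
\]
For the pairs $(p,1)$ with $p\ge7$ we have $\delta<0.2$ by monotonicity. All these pairs also satisfy $p^r\ge3.6$ and $p^\rho\ge2.9$.

\begin{lemma}\label{lruns}
Let $(p,r)$ be one of the six types, or let $p\ge7$ and $r=1$. Among $L$ consecutive integers in $[1,s]$, at most $\delta L+2\log s$ are not $(p,r)$-regular.
\end{lemma}

\begin{proof}
If $k\le s$ is not regular, then for some $c\in\Z$ the number $k+c$ is a positive multiple of $p^{e(c)}$. Hence
\[
s\ge3.6\cdot2.9^{|c|}-|c|\ge\exp(|c|+1).
\]
This leaves at most $2\log s$ values of $c$. Each of them accounts for at most $Lp^{-e(c)}+1$ of our integers.
\end{proof}

In particular, the regular numbers have lower density at least $1-\delta$.

\begin{corollary}\label{ccluster}
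Let $(p,r)$ be as in Lemma~\ref{lruns}. Suppose that a complex $k$-nomial vanishes at $s\ge1$ distinct algebraic numbers forming an $r$-cluster. Then no integer $k'$ with $k\le k'\le s$ is $(p,r)$-regular, and
\[
k\ge s+1-3\log s.
\]
\end{corollary}

\begin{proof}
A $k$-nomial is also a $k'$-nomial, so the first claim follows from Proposition~\ref{pdet}. The second is trivial if $s<k$. Otherwise $L=s-k+1$ satisfies $L\le L/3+2\log s$ by Lemma~\ref{lruns}, whence $L\le3\log s$.
\end{proof}

\section{Concentrated discriminants}\label{sconc}

Theorem~\ref{thconc} follows at once from Corollary~\ref{ccluster} and the next statement.

\begin{proposition}\label{pconc}
If $\Delta$ is concentrated of type $(p,r)$, then the singular moduli of discriminant $\Delta$ form a single $r$-cluster in $\C_p$.
\end{proposition}

In each of the six cases $p$ is non-split and $p\nmid f$, so Subsection~\ref{ssred} applies. Let $x=j(E)$ be as in (A).

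\subsection{Odd primes}

Since all our singular moduli lie in $W$, we have, for any $p$ as in Subsection~\ref{ssred}:
\begin{equation}\label{esame}
\text{those with a given non-zero reduction form a $v(\varpi)$-cluster.}
\end{equation}
This settles $p=13$.

For $p\ge5$ the curve $E$ has a model $Y^2=X^3+AX+B$ over $W$ in which $4A^3+27B^2$ is a unit, and
\begin{equation}\label{eshort}
\frac x{1728}=\frac{4A^3}{4A^3+27B^2}=1-\frac{27B^2}{4A^3+27B^2}.
\end{equation}
For $p=7$ the reduction of $x$ is $1728$. Hence $\varpi\mid B$ and $v(x/1728-1)\ge2v(\varpi)$, as required.

Let $p=3$ be inert. Take a model $Y^2=X^3+a_2X^2+a_4X+a_6$ with unit discriminant. Supersingularity means that $3\mid a_2$. So the substitution $X\mapsto X-a_2/3$ is integral and leads to a short model as above. Now \eqref{eshort} gives $v(x/1728-1)\ge3$.

\subsection{The prime $2$}

Here $v(\varpi)=1/2$. We show that $v(x)=6$, and that $v(x-x')\ge9$ for every conjugate $x'=j(E')$.

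The curve $E$ has a point of order $3$ over $W$, and every unit of $W$ is a cube. Hence $E$ has a model $Y^2+aXY+Y=X^3$ with $a^3-27$ a unit, and
\[
x=\frac{a^3(a^3-24)^3}{a^3-27}.
\]
Supersingularity gives $v(a)>0$. The prime ideal of $\OO_\Delta$ above $2$ cuts out a rational subgroup of $E$ of order $2$. So $4X^3+(aX+1)^2$ has a root in the fraction field of $W$. If $v(a)\ge1$, then the Newton polygon shows that all its roots have valuation $-2/3\notin\frac12\Z$. Therefore $v(a)=1/2$ and $v(x)=6$.

The curves $\bar E$ and $\bar E'$ are isomorphic, and $\Gamma=\mathrm{Aut}(\bar E)$ has order $24$. The element $\varpi$ is also a uniformizer of $R$, so $\varpi^2R=2R$, and $(R/2R)^\times$ has order $12$. If $\gamma\in\Gamma$ and $\gamma\ne\pm1$, then $\gamma-1$ has reduced norm $1$, $2$ or $3$, and so $\gamma\not\equiv1\bmod2R$. Thus $\Gamma\to(R/2R)^\times$ is onto, with kernel $\{\pm1\}$.

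It follows that the $24$ isomorphisms $\bar E\to\bar E'$ meet every class of $(R/2R)^\times$ exactly twice. The ring $R_2$ contains the four classes forming $1+\varpi R$, and $R_3$ contains the classes of $1$ and $1+\varpi$. By (B) and (C),
\[
v(x-x')\ge\tfrac14(24+8+4)=9.
\]
This proves Proposition~\ref{pconc} and Theorem~\ref{thconc}.\qed

\begin{remark}\label{rinf}
Let $q\equiv1\bmod4$ be prime. Then $\Delta=-4q^2$ has type $(3,3)$ and $h=(q-1)/2$. If $q\le X$ and $h$ is irregular, then $q\equiv1-2c\bmod3^{e(c)}$ for one of $O(\log X)$ values of $c$. For each $c$ there are at most $3^{1-e(c)}X/\log X+O(X^{1/2})$ such primes: use the Brun--Titchmarsh inequality if $4\cdot3^{e(c)}\le X^{1/2}$, and the trivial bound otherwise. Since $3\delta<1/2$, we have $w(-4q^2)=h+1$ for a positive proportion of the primes $q$.
\end{remark}

\section{Arbitrary discriminants}\label{sall}

This section proves Theorem~\ref{thall}. For a prime $p\ge7$ with $(\Delta/p)=-1$, let $z_p$ be the number of singular moduli of discriminant $\Delta$ with $v(x)>0$. By \eqref{esame}, at least $12(h-z_p)/(p+5)$ of the others lie in one $1$-cluster. Corollary~\ref{ccluster} and the trivial bound $w(\Delta)\ge1$ give
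\begin{equation}\label{ewp}
w(\Delta)\gg(h-z_p)/p.
\end{equation}
So we need a small inert prime with $z_p\le h/2$. We find it by averaging.

\begin{lemma}\label{lz}
We have $\sum_pz_p\log p\ll|\Delta|^{1/2}(\log|\Delta|)^4$, the sum being over the primes $p\ge7$ with $(\Delta/p)=-1$.
\end{lemma}

\begin{proof}
The product $N$ of the singular moduli of discriminant $\Delta$ is a non-zero integer divisible by every $p^{z_p}$. By \eqref{ej}, we have $\log|N|\ll|\Delta|^{1/2}\sum1/a$, where $(a,b,c)$ runs over the reduced forms. Write $a=g^2a'$ with $a'$ square-free. The congruence $b^2\equiv\Delta\bmod a$ has at most $2^{\omega(a)+1}g$ solutions modulo $a$. So at most $2^{\omega(a)+2}g$ reduced forms begin with $a$, and
\[
\sum\frac1a\le4\sum_{g,a'\le|\Delta|}\frac{2^{\omega(g)}2^{\omega(a')}}{ga'}\ll(\log|\Delta|)^4.\qedhere
\]
\end{proof}

The analytic input is the following result.

\begin{theorem}[\cite{QRH}]\label{thqrh}
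No Dirichlet $L$-function has a zero with $\mathrm{Re}\,s>7/8$.
\end{theorem}

Small inert primes are obtained from it in the standard way.

\begin{lemma}\label{linert}
If $C$ is a sufficiently large absolute constant and $X=C(\log|\Delta|)^8$, then
\[
\sum_{7\le p\le X,\ (\Delta/p)=-1}\log p\ge X/5.
\]
\end{lemma}

\begin{proof}
Let $\chi=(D/\cdot)$. By Theorem~\ref{thqrh} and the functional equation, the non-trivial zeros of $L(s,\chi)$ have real parts in $[1/8,7/8]$. In the identity
\[
\sum_{n\le X}\chi(n)\Lambda(n)\Bigl(1-\frac nX\Bigr)=-\frac1{2\pi i}\int_{(2)}\frac{L'}L(s,\chi)\frac{X^s\,ds}{s(s+1)}
\]
move the contour to $\mathrm{Re}\,s=1/16$. Both $(L'/L)(1/16+it,\chi)$ and the number of zeros with ordinate in $[t,t+1]$ are $O(\log(|D|(|t|+2)))$. Hence the sum is $O(X^{7/8}\log|D|)=O(C^{-1/8}X)$.

The same sum without $\chi$ is $(1/2+o(1))X$ as $X\to\infty$. In the difference of the two sums, the higher prime powers and the primes dividing $30\Delta$ contribute $O(X^{1/2}+\log|\Delta|)$. Split primes contribute nothing, and an inert prime contributes at most $2\log p$. The lemma follows.
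\end{proof}

\begin{proof}[Proof of Theorem~\ref{thall}]
By Theorem~\ref{thqrh} there is no exceptional zero, so $L(1,\chi)\gg1/\log|D|$; see \cite[Theorem~11.4]{MV}. The class number formula and the inequality $h\ge h(D)\varphi(f)/3$ give
\begin{equation}\label{eh}
h\gg|\Delta|^{1/2}(\log|\Delta|)^{-2}.
\end{equation}
Thus $\sum z_p\log p\ll h(\log|\Delta|)^6$ by Lemma~\ref{lz}. For large enough $C$, Lemma~\ref{linert} provides an inert prime $7\le p\le C(\log|\Delta|)^8$ with $z_p\le h/2$. Now \eqref{ewp} yields $w(\Delta)\gg h/(\log|\Delta|)^8$.

By \eqref{eh} we have $\log|\Delta|\ll\log h$ for $h\ge2$, which proves the first assertion. We also get $w(\Delta)\gg|\Delta|^{1/2}(\log|\Delta|)^{-10}$, which proves the second. The exponent $2$ cannot be lowered, because $w(\Delta)\le h+1\ll|\Delta|^{1/2}\log|\Delta|$.
\end{proof}

\begin{remark}\label{rclass}
Pollack \cite[Theorem~1.1]{Po} proved that for every $\varepsilon>0$ there is $\kappa>0$ such that, for large $m$ and any non-principal character $\chi$ modulo $m$, more than $m^\kappa$ primes $p\le m^{1/(4\sqrt e)+\varepsilon}$ have $\chi(p)\notin\{0,1\}$. Apply this to $(\Delta/\cdot)$ with $m=|\Delta|$. For large $|\Delta|$, Siegel's theorem gives $h\ge|\Delta|^{1/2-\kappa/2}$, so by Lemma~\ref{lz} one of these primes has $p\ge7$ and $z_p\le h/2$. Since $1-1/(2\sqrt e)>0.69$, inequality \eqref{ewp} gives $w(\Delta)\gg h^{0.69}$. This bound is ineffective, but it does not depend on Theorem~\ref{thqrh}.
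\end{remark}

\begin{remark}\label{rlimit}
For odd $p$, the polynomial $\prod_{i=1}^m(t^{p^2-1}-1-ip)$ has $m+1$ terms and has $m$ roots above every element of $\F_{p^2}^\times$. So the sizes of different clusters cannot simply be added. This is why \eqref{ewp} loses the factor $p$.
\end{remark}

\section{Polynomials with four terms}\label{sfour}

In this section we prove Theorem~\ref{thfour}. Let $h\ge4$ and $d=|\Delta|$; we must show that $w(\Delta)\ge5$. The number $4$ is regular for all six types, so by Theorem~\ref{thconc} we may assume that $\Delta$ is not concentrated. This means that
\begin{equation}\label{enon}
\begin{aligned}
&d\equiv3\bmod4\ \text{ or }\ d\equiv0,12\bmod16;\qquad d\not\equiv1\bmod3;\\
&d\equiv3,5,6\bmod7\ \text{ or }\ 7^2\mid d;\\
&d\equiv\pm1,\pm3,\pm4\bmod13\ \text{ or }\ 13^2\mid d.
\end{aligned}
\end{equation}
These conditions provide small represented integers, and hence conjugates of very different sizes. That disposes of all but three discriminants, which we treat $17$-adically.

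\subsection{All but three discriminants}

\begin{lemma}\label{lsep}
Let $1=a_1<a_2<a_3<a_4$ be represented. Put
\[
y_i=d^{1/2}/2a_i,\quad y_4^*=\max\{y_4,1/y_4\},\quad\alpha=y_2-y_3,\quad\beta=y_3-y_4^*.
\]
Assume that $y_3\ge1.33$, and that either $\alpha\ge0.4$ and $\beta\ge0.35$, or $\alpha\ge0.7$ and $\beta\ge0.16$. Then $w(\Delta)\ge5$.
\end{lemma}

\begin{proof}
Let $x_i$ be a singular modulus attached to $a_i$, and let $q_i=|x_{i+1}/x_i|$. We have $1193<0.281e^{2\pi y_3}$ and $y_1-y_2\ge y_2\ge1.73$. So \eqref{ej} gives
\[
q_1<10^{-4},\qquad q_2\le\frac{1.281}{e^{2\pi\alpha}-0.281},\qquad q_3\le\frac{e^{-2\pi\beta}+0.281}{0.719}.
\]
In the first case $q_2<0.107$ and $q_3<0.546$. In the second $q_2<0.016$ and $q_3<0.9$. Either way $18q_1+4q_2+q_3<1$, and Proposition~\ref{parch} applies.
\end{proof}

For fixed $a_i$ the quantities $y_3,\alpha,\beta$ increase with $d$. Hence in each row of Table~\ref{tab} the inequalities of the lemma need only be checked for the smallest $d$, and the last three columns show that they hold.

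\begin{table}[ht]
\caption{Data for Lemma~\ref{lsep}. Here $u=9$ if $9\mid d$ and $u=3$ otherwise. The last three columns are rounded, and refer to the smallest $d$ in the row and to $u=9$.}\label{tab}
\[
\begin{array}{c|l|c|ccc}
\gcd(d,91)&d&a_2,a_3,a_4&y_2&y_3&y_4^*\\ \hline
1&87,\ 159,\ 311,\ 335&2,3,4&2.332&1.555&1.166\\
&192,\ 272,\ 300&3,4,7&2.309&1.732&1.010\\
&251,\ 339&3,5,7&2.640&1.584&1.132\\
&348&3,7,8&3.109&1.332&1.166\\
&432,\ 495&4,7,9&2.598&1.485&1.155\\
&d\ge419,\ 9\nmid d&3,7,13&3.412&1.462&1.270\\
&d\ge675,\ 9\mid d&7,9,13&1.856&1.443&1.001\\ \hline
7&588,\ 2352&3,4,13&4.041&3.031&1.072\\
&1127&2,3,4&8.393&5.595&4.196\\
&1323&9,13,19&2.021&1.399&1.045\\
&1715,\ 2499&3,5,13&6.902&4.141&1.593\\
&d\ge2940&u,13,49&3.012&2.085&1.807\\ \hline
13&d\ge2028,\ 9\nmid d&3,7,21&7.506&3.217&1.072\\
&d\ge4563,\ 9\mid d&7,9,63&4.825&3.753&1.865\\ \hline
91&24843&3,19,49&26.269&4.148&1.608\\
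&d\ge91091&u,49,169&16.767&3.080&1.120
\end{array}
\]
\end{table}

The $a_i$ in the table are represented. This follows from \eqref{enon} and Lemma~\ref{lrep}, except when both $a_i$ and $d$ are even. For $d=192$, $272$, $300$, $348$, $432$, $588$, $2352$ we use, respectively, the forms
\[
(4,4,13),\ (4,0,17),\ (4,2,19),\ (8,2,11),\ (4,0,27),\ (4,2,37),\ (4,0,147).
\]

Listing the solutions of \eqref{enon} below the thresholds in the table, one finds that the only ones it misses are
\[
3,\ 12,\ 27,\ 48,\ 75,\ 108,\ 147,\ 243\qquad\text{and}\qquad131,\ 363,\ 507.
\]
The first eight have $h\le3$. The last three have $h=5,4,4$ respectively, and $(\Delta/17)=-1$ for each of them.

\subsection{The discriminants $-131$ and $-507$}

For the rest of this section $p=17$. As in Section~\ref{sall}, we write $z_{17}$ for the number of conjugates reducing to $0$.

\begin{lemma}\label{l17}
We have $z_{17}=0$ for $d=507$, and $z_{17}\le1$ for $d=131$ and $d=363$.
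\end{lemma}

\begin{proof}
Let $E_0$ be the curve $Y^2=X^3+1$ over $\overline\F_{17}$. Let $\zeta$ be an automorphism of order $3$, let $\lambda=\zeta-\bar\zeta$, and let $\phi$ be the Frobenius endomorphism. Then $\lambda^2=-3$, $\phi^2=-17$, $\phi\zeta=\bar\zeta\phi$, and $\End(E_0)\otimes\Q=\Q(\zeta)\oplus\Q(\zeta)\phi$.

Suppose that a curve $E$ as in (A) reduces to $E_0$. The image of $\sqrt\Delta$ in $\End(E_0)$ has trace $0$, so it can be written as
\[
\theta=\lambda^{-1}(b+2\gamma\phi),\qquad b\in\Q,\quad\gamma\in\Q(\zeta).
\]
Here $b=\mathrm{Tr}(\zeta\theta)\in\Z$. The commutator of $\zeta$ and $(\Delta+\theta)/2$ is $\gamma\phi$, which is therefore an endomorphism. The elements $\gamma'\in\Q(\zeta)$ with $\gamma'\phi\in\End(E_0)$ form a fractional ideal $\gamma_0^{-1}\Z[\zeta]$, where $\gamma_0\in\Z[\zeta]$ has norm dividing $17$. As $17$ is not a norm, $\gamma_0$ is a unit, and $\gamma\in\Z[\zeta]$. Moreover $\gamma\ne0$: otherwise $\zeta$ would lift to $E$ by (B), forcing $j(E)=0$. Taking reduced norms, we obtain
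\[
3d=b^2+68\,\gamma\bar\gamma.
\]
For $d=507$ this requires $\gamma\bar\gamma\in\{10,22\}$, and neither number is a norm from $\Z[\zeta]$.

For $d=131$ it gives $(|b|,\gamma\bar\gamma)=(11,4)$, and for $d=363$ it gives $(|b|,\gamma\bar\gamma)=(1,16)$. Since $\phi$ kills the tangent space, the normalization in (A) determines $b$ modulo $17$, and hence determines $b$. There are six elements $\gamma$ of the required norm. Two opposite ones cannot both give endomorphisms, because $2b/\lambda$ is not integral. Conjugation by $\zeta$ multiplies $\gamma$ by $\zeta^2$. So all possible $\theta$ are conjugate under $\mathrm{Aut}(E_0)$. Any two curves $E,E'$ reducing to $E_0$ thus have $\OO_\Delta$-linearly isomorphic reductions, and $j(E)=j(E')$ by (B).
\end{proof}

The conjugates which do not reduce to $0$ reduce to $8$, and form a $1$-cluster by \eqref{esame}. For $d=131$ and $d=507$ there are at least four of them. Since $4$ is $(17,1)$-regular, Proposition~\ref{pdet} gives $w(\Delta)\ge5$.

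\subsection{The discriminant $-363$}

If $z_{17}=0$ we conclude in the same way. So we may assume that three conjugates are units forming a $1$-cluster, and that the fourth, $x'$, reduces to $0$. By \eqref{eshort} we have $v(x')\ge3$. We compare archimedean and $17$-adic estimates, adapting the treatment of class number $3$ in \cite{LR} and \cite[Section~6.2]{BLP}.

Let $x_1,x_2,x_3,x_4$ correspond to the reduced forms $(1,1,91)$, $(3,3,31)$, $(7,\pm1,13)$. By \eqref{ej},
\[
59.8<\log|x_1|<59.9,\quad19.9<\log|x_2|<20,\quad8<\log|x_3|=\log|x_4|<8.8.
\]
Suppose that $w(\Delta)\le4$. Then $\DD(x;0,l,m,n)=0$ for some integers $0<l<m<n$.

\paragraph{Bounding $m$.}
The class group is cyclic of order $4$, and $x_1,x_2$ correspond to its subgroup of order $2$. So the Galois group permutes the two pairs $\{x_1,x_2\}$ and $\{x_3,x_4\}$ transitively. Hence $(x_1^l-x_2^l)^2(x_3^l-x_4^l)^2$ is a non-zero rational integer, and $|x_3^l-x_4^l|\ge e^{-60l}$.

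Four terms of the determinant add up to $\pm(x_1^nx_2^m-x_1^mx_2^n)(x_3^l-x_4^l)$. Each of the other twenty is at most $|x_1|^n|x_2|^l|x_3|^m$ in absolute value. Therefore
\[
0.99\,|x_2/x_3|^{m-l}\le20e^{60l}|x_3|^l.
\]
This gives $11.1(m-l)\le3.1+68.8l$, and so $m-l\le6.5l$.

\paragraph{Bounding $n$.}
Let $M_i$ be the $3\times3$ minor with exponents $0,l,m$ which omits $x_i$. The $M_i$ are algebraic integers, permuted transitively up to sign by the Galois group. The one omitting $x'$ is non-zero by Proposition~\ref{pdet}, since $3$ is $(17,1)$-regular. Hence $|M_1M_2M_3M_4|\ge1$.

For $i\ge2$ we have $|M_i|\le U:=6e^{60m+20l}$, so $|M_1|\ge U^{-3}$. The relation $\sum\pm x_i^nM_i=0$ now gives $|x_1/x_2|^n\le3U^4$. Thus $39.8n\le8.3+240m+80l$, and $n<48l$.

\paragraph{The contradiction.}
Expand the determinant along $x'$, and apply \eqref{eval} to the four cofactors. Every term other than the one containing $(x')^0$ has a factor $(x')^l$. It follows that
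\[
17^{3l}\mid(m-l)(n-l)(n-m).
\]
The product is less than $15000\,l^3$, which forces $l=1$. Then all three factors are less than $48$. The first is at most $6$ and is the difference of the other two, so at most one factor is divisible by $17$. The product is therefore not divisible by $17^2$. This contradiction completes the proof of Theorem~\ref{thfour}.\qed

\section{Arbitrary coefficient fields}\label{sunif}

We use the following case of Khayutin's theorem \cite[Theorem~1.4]{Kh}. His statement also assumes that the quadratic fields have no exceptional Landau--Siegel zero, which is now known to hold; see \cite{Sie} and \cite[Corollary~2]{Gra}.

\begin{theorem}\label{thkh}
For $i\ge1$ let $P_i\in\C^k$ be a point whose coordinates are singular moduli of one fundamental discriminant $\Delta_i$. Assume that two fixed primes split in every $\Q(\sqrt{\Delta_i})$, and that each proper special subvariety of $\C^k$ contains $P_i$ for only finitely many $i$. Then the Galois orbits of the $P_i$ equidistribute with respect to the product of the normalized hyperbolic measures.
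\end{theorem}

Theorem~\ref{thconc} supplies the two split primes.

\begin{proof}[Proof of Theorem~\ref{thunif}]
Suppose that the theorem fails for some $k$. Then there are fundamental discriminants $\Delta_i$ and complex $k$-nomials $g_i$ such that $g_i$ vanishes at $s_i$ singular moduli of discriminant $\Delta_i$, with $s_i\to\infty$. By Theorem~\ref{thconc}, the discriminant $\Delta_i$ is not concentrated for large $i$. Being fundamental, it then satisfies $(\Delta_i/7)=(\Delta_i/13)=1$.

The number of elliptic curves joined to a given one by an isogeny of degree at most $N$ is bounded in terms of $N$. So we can choose $k$ of the $s_i$ roots, no two of which are joined by an isogeny of degree at most $N_i$, where $N_i\to\infty$. Let $P_i$ be the point with these coordinates. On a proper special subvariety either one coordinate is constant or two coordinates satisfy a fixed modular equation. Since $|\Delta_i|\to\infty$ and $N_i\to\infty$, Theorem~\ref{thkh} applies.

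The hypothesis of Proposition~\ref{parch} defines a non-empty open subset of $\C^k$. For large $i$ this subset contains a conjugate of $P_i$. Hence $\DD(P_i;n)\ne0$ for all $n$, although the coordinates of $P_i$ are roots of $g_i$. This is a contradiction.
\end{proof}

\end{document}
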